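\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{bm,amsthm}
\newtheorem{result}{Result}
\newtheorem*{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\A}{\textsc{a}}
\newcommand{\B}{\textsc{b}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\erfi}{erfi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{De Sitter Expansion Imposes an Exact Gap Duality and a Sharp Threshold on Entanglement Harvesting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically how communication and entanglement harvesting interfere for comoving particle detectors in de Sitter spacetime. We consider a conformally coupled scalar field, Hubble parameter $H$, energy gap $\Omega$ and Gaussian switching of width $T$, at leading order in the coupling. For detectors of any shape that expand with the Universe, we prove that $e^{\Omega^2T^2/2}$ times the negativity is invariant under $\Omega\to2\pi/(HT^2)-\Omega$. Explicit bounds then show that entanglement is lost at $H\Omega T^2=2\pi$, in a transition that becomes sharp for slow expansion. For Gaussian profiles we also solve the large-gap limit of expanding detectors and of detectors of fixed proper size. For every $H>0$, expanding detectors become separable: communication and harvesting each exceed the noise exponentially, but they cancel to relative order $e^{-2\pi\Omega/H}$. Detectors of fixed size remain entangled, with a negativity that we give in closed form and a relative phase that tends to $\pi/2$. These results prove, at large gap, two trends previously seen in numerical plots, and they show that some configurations reported as unentangled are in fact entangled.
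\end{abstract}

\maketitle

\section{Introduction}

Two localized probes that interact with a quantum field can become entangled by drawing on correlations already present in its state. This process is known as entanglement harvesting~\cite{Valentini,Reznik,Pozas}. If the probes are in causal contact, they can also become entangled by exchanging signals. Tjoa and Mart\'in-Mart\'inez~\cite{Tjoa} separated the two mechanisms by splitting the field's two-point function into its anticommutator and commutator. It was later shown that the two contributions can interfere when the setup lacks time-reversal symmetry~\cite{Interference}.

An expanding universe is such a setup. Zambianco, Teixid\'o-Bonfill and Mart\'in-Mart\'inez~\cite{Source} studied it numerically in de Sitter spacetime, for detectors that expand with the Universe and for detectors of fixed proper size. Their plots suggest that faster expansion drives the relative phase of the two contributions towards $\pi$ in the first case, suppressing entanglement, and towards $\pm\pi/2$ in the second. They leave open why these phases appear, how complete the cancellation is, and where the entanglement actually vanishes.

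The closest analytic results concern pointlike detectors. Following Ver Steeg and Menicucci~\cite{VerSteeg}, Nambu~\cite{Nambu} and Salton, Mann and Menicucci~\cite{Salton} treated comoving pairs by moving the time integrals into the complex plane, an idea that we use throughout. In our notation, their saddle-point approximation predicts entanglement at separation $d$ when $Hd/2<\sin(H\Omega T^2/2)$. It applies only for $H\Omega T^2<2\pi$, because a pole is crossed at that value. More recently, Bhattacharya, Yang, Zhang and Mann~\cite{Static} used thermal detailed balance to show that the entangling gaps of a \emph{static} pair form a bounded interval, and located the gap that maximizes the ratio of correlations to noise. Their argument relies on stationarity, which makes the gap factor out of the correlation term. Comoving pairs are not stationary, and their correlation term does not factorize.

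Here we show that, for expanding detectors, the \emph{time-ordered} propagator obeys a thermal identity of its own, in the mean time of its two arguments. This identity fixes the interference between communication and harvesting. It also gives an exact symmetry of the negativity for arbitrary spatial profiles, which lets us pass beyond $H\Omega T^2=2\pi$ and bound the entanglement on both sides of that value. We then obtain the large-gap behavior of both detector models of Ref.~\cite{Source} at any expansion rate.

The paper is structured as follows. Sections~\ref{sec:harvesting} and~\ref{sec:split} fix the notation for the protocol and for its two sources of entanglement. Section~\ref{sec:field} derives the analytic properties of the smeared propagators. Section~\ref{sec:results} contains the results for the two detector models, and Sec.~\ref{sec:conclusions} concludes. The longer estimates are carried out in the appendices.

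\section{Entanglement harvesting}\label{sec:harvesting}

We use the model of Ref.~\cite{Source}. Two comoving Unruh-DeWitt detectors $j=\A,\B$, with gap $\Omega$, start in their ground states. They couple to a real scalar field through
\begin{equation}
\hat h_I(\mathsf x)=\lambda\sum_j\Lambda_j(\mathsf x)\big(e^{\ii\Omega t}\hat\sigma_j^++e^{-\ii\Omega t}\hat\sigma_j^-\big)\hat\phi(\mathsf x),
\end{equation}
where $t$ is cosmic time and $\Lambda_j$ is a real smearing function. The local noise and the correlation term are~\cite{Pozas}
\begin{align}
\LL_j&=\lambda^2\int\dd V\dd V'\,e^{-\ii\Omega(t-t')}\Lambda_j(\mathsf x)\Lambda_j(\mathsf x')W(\mathsf x,\mathsf x'),\\
\M&=-\lambda^2\int\dd V\dd V'\,e^{\ii\Omega(t+t')}\Lambda_\A(\mathsf x)\Lambda_\B(\mathsf x')G_{\textsc f}(\mathsf x,\mathsf x'),
\end{align}
with $W$ the Wightman function and $G_{\textsc f}$ its time-ordered version. At order $\lambda^2$ the negativity is
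\begin{equation}\label{eq:neg}
\N=\max\Bigg\{0,\ \sqrt{|\M|^2+\Big(\frac{\LL_\A-\LL_\B}{2}\Big)^2}-\frac{\LL_\A+\LL_\B}{2}\Bigg\}.
\end{equation}
It is positive exactly when $|\M|^2>\LL_\A\LL_\B$. Every statement below concerns this leading term: we call the detectors entangled if it is positive and separable if it is zero. We also allow negative gaps, which describe detectors that start in their excited states.

\section{Communication and genuine harvesting}\label{sec:split}

The real part of $G_{\textsc f}$ comes from the anticommutator and its imaginary part from the commutator. Following Ref.~\cite{Tjoa}, we write $\M=\M^++\M^-$, where the harvesting term $\M^+$ is computed with $\re G_{\textsc f}$ and the communication term $\M^-$ with $\ii\im G_{\textsc f}$. Using $\M^\pm$ in Eq.~\eqref{eq:neg} defines $\N^\pm$. The relative phase is $\varphi=\arg(\M^+/\M^-)$.

The combination $\widetilde\M=\M^+-\M^-$ is computed with $G_{\textsc f}^*$, so that
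\begin{equation}\label{eq:conj}
\M(-\Omega)=\widetilde\M(\Omega)^*.
\end{equation}
Now let $\hat O_j=\lambda\int\dd V\Lambda_je^{\ii\Omega t}\hat\phi$. In the field's state, $\LL_j(\Omega)=\langle\hat O_j^\dagger\hat O_j\rangle$, $\LL_j(-\Omega)=\langle\hat O_j\hat O_j^\dagger\rangle$ and $2\M^+=-\langle\{\hat O_\A,\hat O_\B\}\rangle$. Since $\widetilde\M=2\M^+-\M$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\M(-\Omega)|\le|\M(\Omega)|+\sqrt{\LL_\A(-\Omega)\LL_\B(\Omega)}+\sqrt{\LL_\A(\Omega)\LL_\B(-\Omega)}.
\end{equation}

\section{Conformally coupled field in de Sitter spacetime}\label{sec:field}

We take the metric $\dd s^2=-\dd t^2+a(t)^2\dd\bm x^2$ in $3+1$ dimensions, with $a=e^{Ht}$ and $H>0$. The field is massless and conformally coupled. In the conformal vacuum,
\begin{equation}
W(\mathsf x,\mathsf x')=\frac{1}{a(t)a(t')}\int\frac{\dd^3\bm k}{(2\pi)^3\,2k}\,e^{\ii\bm k\cdot(\bm x-\bm x')-\ii k(\eta-\eta')},\qquad\eta=-\frac{e^{-Ht}}{H}.
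\end{equation}
The smearing functions are
\begin{equation}
\Lambda_j=\chi_j(t)\frac{f_j(t,\bm x)}{a(t)^3},\qquad\chi_j(t)=e^{-(t-t_j)^2/T^2},
\end{equation}
where $f_j$ is a probability density in $\bm x$. For \emph{expanding} detectors $f_j$ does not depend on time, and we allow it to be any bounded density. By Gaussian profiles we mean isotropic normal densities with standard deviation $\sigma$ per coordinate and centers a comoving distance $d>0$ apart. \emph{Fixed-size} detectors have Gaussian profiles with $\sigma$ replaced by $\sigma/a(t)$.

Let $u=(t+t')/2$, $v=t-t'$, $\bar t=(t_\A+t_\B)/2$ and $\Delta t=t_\B-t_\A$, and define
\begin{equation}
w(u)=e^{2\ii\Omega u-2(u-\bar t)^2/T^2},\qquad g(v)=e^{-(v+\Delta t)^2/2T^2},\qquad\ell(v)=\frac2H\sinh\frac{Hv}{2}.
\end{equation}
Then $a(t)a(t')=e^{2Hu}$ and $\eta-\eta'=e^{-Hu}\ell(v)$. Writing $\W_{ij}$ for the spatially smeared Wightman function, we have
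\begin{align}
\LL_j&=\lambda^2\int\dd u\,\dd v\,e^{-2(u-t_j)^2/T^2}e^{-v^2/2T^2-\ii\Omega v}\,\W_{jj}(u,v),\label{eq:L}\\
\M&=-\lambda^2\int\dd u\,\dd v\,w(u)g(v)\,\G(u,v),\qquad\G(u,v)=\W_{\A\B}(u,|v|).\label{eq:M}
\end{align}

For the rest of this section the detectors expand. Let $r=|\bm x-\bm x'|$, with $\bm x$ and $\bm x'$ drawn independently from $f_i$ and $f_j$, and let $\langle\cdot\rangle$ denote the average. The angular integral gives
\begin{equation}\label{eq:Wij}
\W_{ij}(u,v)=\frac{e^{-2Hu}}{4\pi^2}\int_0^\infty\dd k\,k\,S_{ij}(k)\,e^{-\ii ke^{-Hu}\ell(v)},\qquad S_{ij}(k)=\Big\langle\frac{\sin kr}{kr}\Big\rangle.
\end{equation}
The function $S_{ij}$ is real, and it is the angular average of $\tilde f_i\tilde f_j^*$. Hence $S_{jj}\ge0$, and Plancherel's theorem gives $\int k|S_{ij}|\dd k<\infty$.

Consider the exponent in Eq.~\eqref{eq:Wij} at complex times. In $\G$, its real part is nonpositive for real $v$ and $0\le\im u\le\pi/H$. In $\W_{jj}$, its real part is nonpositive for real $u$ and $-2\pi/H\le\im v\le0$. Each function is therefore analytic inside its strip, continuous up to the edges, and bounded by a constant times $e^{-2H\re u}$. On the far edges the exponent changes sign, so
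\begin{equation}\label{eq:KMS}
\G(u+\ii\pi/H,v)=\G(u,v)^*,\qquad\W_{jj}(u,v-2\pi\ii/H)=\W_{jj}(u,-v).
\end{equation}
The second identity is the familiar thermal condition at the Gibbons-Hawking temperature $H/2\pi$~\cite{GH}. The first says that an imaginary shift of the mean time turns time ordering into anti-time ordering. Inside the strips we can use $\int_0^\infty\dd k\sin(kr)e^{-kz}=r/(r^2+z^2)$. With $D=re^{Hu}$ and $0<\theta<2\pi$, this gives
\begin{equation}\label{eq:inside}
\G\Big(u+\frac{\ii\theta}{2H},v\Big)=\frac{1}{4\pi^2}\Big\langle\frac{1}{D^2e^{\ii\theta}-\ell(v)^2}\Big\rangle,\qquad
\W_{jj}\Big(u,v-\frac{\ii\theta}{H}\Big)=\frac{1}{4\pi^2}\Big\langle\frac{1}{D^2-\ell(v-\ii\theta/H)^2}\Big\rangle.
\end{equation}

These properties determine how $\M^+$ and $\M^-$ interfere. In units with $H=1$, write
\begin{equation}\label{eq:what}
w(u)=\int\frac{\dd s}{2\pi\ii}\,\hat w(s)e^{su},\qquad\hat w(s)=T\sqrt{\frac\pi2}\,\exp\Big[\frac{T^2}{8}(s-2\ii\Omega)^2-\bar t\,(s-2\ii\Omega)\Big],
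\end{equation}
where the contour is any vertical line. We move the $u$ integral to $\im u=\pi/2$ for $\M$ and to $\im u=-\pi/2$ for $\widetilde\M$. Both kernels become $-\langle(D^2+\ell^2)^{-1}\rangle/4\pi^2$, and the shifts multiply $\hat w$ by $e^{\pm\ii\pi s/2}$. On the line $\re s=3/2$ all integrals converge absolutely, and
\[
\int\frac{\dd u\,e^{su}}{r^2e^{2u}+\ell^2}=\frac{\pi\,r^{-s}|\ell|^{s-2}}{2\sin(\pi s/2)}.
\]
Taking half the sum and half the difference of $\M$ and $\widetilde\M$, we find
\begin{equation}\label{eq:mellin}
\M^\pm=\frac{\lambda^2}{8\pi}\int_{\re s=3/2}\frac{\dd s}{2\pi\ii}\,\hat w(s)\,c_\pm(s)\,V(s)R(s),\qquad c_+=\cot\frac{\pi s}{2},\quad c_-=\ii,
\end{equation}
with $V(s)=\int\dd v\,g(v)|\ell(v)|^{s-2}$ and $R(s)=\langle r^{-s}\rangle$.

Harvesting and communication thus have the same integrand up to the factor $c_-/c_+$, which does not depend on the shapes, the separation or the delay. At the center of the Gaussian $\hat w$, and with $H$ restored, this factor is
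\begin{equation}\label{eq:tanh}
c_-/c_+=-\tanh(\pi\Omega/H).
\end{equation}
The destructive interference is therefore controlled by the Gibbons-Hawking temperature.

\section{Results in de Sitter spacetime}\label{sec:results}

\subsection{Expanding detectors}

Define
\begin{equation}
\Omega_c=\frac{2\pi}{HT^2},\qquad\theta=H\Omega T^2,\qquad\mathcal E=\frac{\lambda^2T^2}{4\pi}e^{-\Omega^2T^2/2},\qquad m(\theta)=\frac{|\M|}{\mathcal E},\qquad n_j(\theta)=\frac{\LL_j}{\mathcal E}.
\end{equation}
Completing the square in $w$ gives
\begin{equation}\label{eq:square}
e^{\Omega^2T^2/2-2\ii\Omega\bar t}\,w(u)=\exp\big[-2(u-\bar t-\ii\Omega T^2/2)^2/T^2\big].
\end{equation}
On the right-hand side, the shift $u\to u+\ii\pi/H$ replaces $\Omega$ by $\Omega-\Omega_c$. By Eq.~\eqref{eq:KMS}, the same shift turns $\M$ into $\widetilde\M$. Equation~\eqref{eq:conj} then yields $m(\theta)=m(2\pi-\theta)$.

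The gap enters $e^{\Omega^2T^2/2}\LL_j$ only through $\exp[-(v+\ii\Omega T^2)^2/2T^2]$. Shifting $v\to v-2\pi\ii/H$, using Eq.~\eqref{eq:KMS}, and reflecting $v\to-v$ yields $n_j(\theta)=n_j(2\pi-\theta)$. Since Eq.~\eqref{eq:neg} is homogeneous of degree one in $|\M|$, $\LL_\A$ and $\LL_\B$, we have proved the following.

\begin{result}[Gap duality]\label{res:dual}
For expanding detectors with any profiles, separation and delay, and for every real $\Omega$,
\begin{equation}\label{eq:dual}
\N(\Omega)=\exp\Big(-\frac{2\pi\Omega}{H}+\frac{2\pi^2}{H^2T^2}\Big)\,\N(\Omega_c-\Omega).
\end{equation}
The same relation holds separately for $|\M|$, $\LL_\A$ and $\LL_\B$.
\end{result}

In $n\ge2$ spatial dimensions the prefactor in Eq.~\eqref{eq:Wij} is $e^{-(n-1)Hu}$. The first identity in Eq.~\eqref{eq:KMS} then only gains a sign $(-1)^{n-1}$, so Result~\ref{res:dual} holds there too.

The duality singles out $\Omega_c$. A ground-state pair with $\Omega>\Omega_c$ is entangled exactly when an \emph{excited} pair with gap $\Omega-\Omega_c$ is entangled, and an excited pair suffers from spontaneous emission. We now turn this observation into bounds. Let
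\[
\varsigma=|\sin(\theta/2)|,\qquad h=H^2T^2/2,
\]
and let $\langle\cdot\rangle$ also average over $u$ and $v$, with the normalized real Gaussian weights in Eqs.~\eqref{eq:L} and~\eqref{eq:M}.

For $0<\theta<2\pi$, we shift $u$ by $\ii\Omega T^2/2$ in $\M$ and $v$ by $-\ii\Omega T^2$ in $\LL_j$. This removes the oscillating factors. Equation~\eqref{eq:inside} gives $m=|\langle1/Z\rangle|$, where
\[
Z=(D^2-\ell^2)\cos(\theta/2)+\ii\varsigma(D^2+\ell^2).
\]
Since $\varsigma(D^2+\ell^2)=\im Z\le|Z|\le D^2+\ell^2$, we have $-\im(1/Z)\ge\varsigma/(D^2+\ell^2)$ and $|1/Z|\le1/(\varsigma D^2)$. For the noise, $\ell_\theta=\ell(v-\ii\theta/H)$ satisfies $|D\pm\ell_\theta|\ge|\im\ell_\theta|\ge2\varsigma/H$. With Jensen's inequality, we obtain
\begin{equation}\label{eq:bounds}
\frac{\varsigma}{\langle D^2+\ell^2\rangle}\le m(\theta)\le\frac{\langle D^{-2}\rangle}{\varsigma},\qquad n_j(\theta)\le\frac{H^2}{4\varsigma^2}\qquad(0<\theta<2\pi).
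\end{equation}
The averages are elementary:
\begin{equation}
\Xi\equiv H^2\langle D^2+\ell^2\rangle=e^h\big[H^2\langle r^2\rangle e^{2H\bar t}+2\cosh(H\Delta t)\big]-2,\qquad\langle D^{-2}\rangle=e^{h-2H\bar t}\langle r^{-2}\rangle.
\end{equation}
For Gaussian profiles $\langle r^2\rangle=d^2+6\sigma^2$. For any bounded profiles, $\langle r^{-2}\rangle$ is bounded independently of the separation.

For $2\pi<\theta\le3\pi$, put $\theta'=\theta-2\pi$. The duality gives $m(\theta)=m(-\theta')$ and $n_j(\theta)=n_j(-\theta')$, so Eq.~\eqref{eq:CS} becomes
\begin{equation}\label{eq:rec}
m(\theta)\le m(\theta')+\sqrt{n_\A(\theta)n_\B(\theta')}+\sqrt{n_\A(\theta')n_\B(\theta)}.
\end{equation}
The quantities at $\theta'$ obey Eq.~\eqref{eq:bounds}, with the same $\varsigma$. The noise at $\theta$ is large: Appendix~\ref{apx:threshold} proves that
\begin{equation}\label{eq:noise}
n_j(\theta)\ge e^{h-2Ht_j}\int_0^\infty\dd k\,k\,S_{jj}(k)\exp\Big[\frac{2\kappa_j\varsigma k}{H}-\frac{\kappa_j^2(e^h-1)k^2}{H^2}\Big],\qquad\kappa_j=e^{3h/2-Ht_j}.
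\end{equation}
Let $\underline n$ be the smaller of these two lower bounds. Dividing Eq.~\eqref{eq:rec} by $\sqrt{n_\A(\theta)n_\B(\theta)}$ gives part (b) below. Part (a) follows from Eq.~\eqref{eq:bounds} and $\N\ge|\M|-\max_j\LL_j$. Part (c) is proved in Appendix~\ref{apx:threshold}.

\begin{result}[Threshold]\label{res:threshold}
Expanding detectors satisfy the following.

(a) For $0<\theta<2\pi$,
\begin{equation}\label{eq:ent}
\N\ge\mathcal E H^2\Big(\frac{\varsigma}{\Xi}-\frac{1}{4\varsigma^2}\Big).
\end{equation}
In particular, they are entangled whenever $\Xi<4\varsigma^3$.

(b) For $2\pi<\theta\le3\pi$, they are separable whenever $\langle D^{-2}\rangle/\underline n+H/\sqrt{\underline n}\le\varsigma$.

(c) In the pointlike limit $\sigma\to0$, they are separable for all
\begin{equation}\label{eq:point}
\Omega\ge\Omega_c+\frac1d\sqrt{\frac{1+HT}{3}}\;e^{H^2T^2/8-H\bar t}.
\end{equation}
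\end{result}

These bounds meet for slow expansion. Fix $T$, $t_j$, profiles with $\langle r^2\rangle<\infty$, and a small $\epsilon>0$. As $H\to0$ we have $\Xi=O(H^2)$. Restricting Eq.~\eqref{eq:noise} to an interval $[k_1,2k_1]$ on which $S_{jj}\ge1/2$ shows that $\underline n\ge c\,e^{c\varsigma/H}$ for some $c>0$. Thus, for all sufficiently small $H$,
\begin{equation}
\N>0\quad\text{for }\epsilon\le\theta\le2\pi-\epsilon,\qquad\N=0\quad\text{for }2\pi+\epsilon\le\theta\le3\pi.
\end{equation}
For pointlike detectors the second statement holds for every $\theta\ge2\pi+\epsilon$.

The bounds also apply to the parameters of Ref.~\cite{Source}, namely $\Omega T=6$, $d=2T$ and $t_\A=0$. Direct substitution gives
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline
$HT$&$\sigma/T$&delay&$\Xi$&$4\varsigma^3$\\
\hline
0.2&0.1&$|\Delta t|\le2T$&$<0.46$&$>0.71$\\
0.3&0.1&$|\Delta t|\le2T$&$<1.18$&$>1.92$\\
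0.4&0.1&$|\Delta t|\le2T$&$<2.47$&$>3.23$\\
0.5&1&$\Delta t=0$&$<3.11$&$>3.96$\\
\hline
\end{tabular}
\end{center}
All four cases are entangled. The first three rows belong to the family for which Ref.~\cite{Source} reports that no entanglement is acquired. The bound~\eqref{eq:ent} is small there, since $\mathcal E$ contains a factor $e^{-18}$, but it is positive. True separability does occur at faster expansion. For example, Eq.~\eqref{eq:point} guarantees it for pointlike detectors with the same gap and distance at $HT=1.2$ and $\bar t=0$.

We next fix $H$ and increase the gap. The multiplier of $\M$ in Eq.~\eqref{eq:mellin} is $c_++c_-=e^{\ii\pi s/2}/\sin(\pi s/2)$, which is exponentially small for large $\im s$. Appendix~\ref{apx:expanding} evaluates the integrals and proves the next result. We write $\simeq$ when the ratio of two quantities tends to one.

\begin{result}[Expanding detectors at large gap]\label{res:expanding}
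Fix $H>0$, $T$ and $t_j$, and let $\Omega\to\infty$.

(a) For any profiles,
\begin{equation}
\ln\frac{\LL_j}{\lambda^2}=-\frac{2\pi\Omega}{H}+O(\ln^2\Omega),\qquad|\M|\le C\lambda^2e^{-3\pi\Omega/H},
\end{equation}
uniformly in the separation. Hence the detectors are separable above some gap that does not depend on their separation.

(b) For Gaussian profiles,
\begin{equation}\label{eq:cancel}
\ln\frac{|\M^\pm|}{\lambda^2}=-\frac{3\pi\Omega}{2H}+\frac d\sigma\sqrt{\frac{\Omega}{2H}}+O(\ln^2\Omega),\qquad
\frac{|\M|}{|\M^\pm|}\simeq2\exp\Big(-\frac{2\pi\Omega}{H}+\frac{5\pi^2}{H^2T^2}\Big).
\end{equation}
Hence $\M^-/\M^+\to-1$ and $|\varphi|\to\pi$. For all sufficiently large gaps, $\N^+>0$ and $\N^->0$, while $\N=0$.
\end{result}

The direction of time is essential here. Reversing the sign of $H$ sends $u\to-u$ in Eq.~\eqref{eq:Wij}. Up to the reflection $t_j\to-t_j$, this leaves $\LL_j$ unchanged and replaces $\M$ by $\widetilde\M^*$. In a contracting de Sitter universe the same Gaussian detectors therefore have $|\M|\simeq2|\M^\pm|\gg\LL_j$. The interference is then fully constructive, and they are entangled at all large gaps.

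\subsection{Fixed-size detectors and comparison of the two models}

For fixed-size detectors, the two profiles contribute $\exp[-k^2\sigma^2e^{-2Hu}\cosh Hv]$ to the mode integral. With $p=ke^{-Hu}$,
\begin{equation}\label{eq:Wfixed}
\W_{\A\B}(u,v)=\frac{1}{4\pi^2}\int_0^\infty\dd p\,\frac{\sin(p\,d\,e^{Hu})}{d\,e^{Hu}}\,e^{-\sigma^2p^2\cosh Hv-\ii p\ell(v)},
\end{equation}
and $\W_{jj}$ is the limit $d\to0$. It does not depend on $u$, so $\LL_\A=\LL_\B$.

The comoving profiles now depend on time, and the derivation of Eq.~\eqref{eq:KMS} fails. A different identity takes its place. Because $\cosh Hv=1+H^2\ell^2/2$, the last factor in Eq.~\eqref{eq:Wfixed} depends on $v$ only through $x=p\ell$. At large gap, $\M^+$ and $\M^-$ become the cosine and sine parts of one integral, $\int_0^\infty\dd x\,e^{-H^2\sigma^2x^2/2-\ii x}$. Appendix~\ref{apx:fixed} proves this and bounds the noise.

\begin{result}[Fixed-size detectors at large gap]\label{res:fixed}
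Fix $H,T,\sigma,d>0$ and $t_j$, and let $\Omega\to\infty$. Then
\begin{equation}\label{eq:ratio}
\frac{\M^-}{\M^+}\longrightarrow-\ii\erfi\Big(\frac{1}{\sqrt2H\sigma}\Big),
\end{equation}
so that $\varphi\to\pi/2$. The detectors are entangled for all sufficiently large gaps, with
\begin{equation}\label{eq:Nfixed}
\N\simeq\frac{\lambda^2\chi_\A(t_*)\chi_\B(t_*)}{16\sqrt\pi\,H^2\sigma^2}\Big(\frac H\Omega\Big)^{3/2}\sqrt{1+\erfi^2\Big(\frac{1}{\sqrt2H\sigma}\Big)}\,
\exp\Big(-\frac{\pi\Omega}{2H}+\frac{\pi^2}{8H^2T^2}-\frac{1}{2H^2\sigma^2}\Big),
\end{equation}
where $t_*=H^{-1}\ln\big(2\sigma\sqrt{\Omega/H}/d\big)$.
\end{result}

Results~\ref{res:expanding} and~\ref{res:fixed} establish both limiting phases suggested in Ref.~\cite{Source}, in the limit of large gap and for every $H>0$. For Gaussian profiles, the decay exponents in units of $\pi\Omega/H$ compare as follows:
\begin{center}
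\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline
&$|\M^\pm|$&$|\M|$&$\LL_j$&$|\varphi|$&$\N$\\
\hline
expanding&$3/2$&$7/2$&$2$&$\pi$&$0$\\
fixed size&$1/2$&$1/2$&$\ge1/2$&$\pi/2$&$>0$\\
\hline
\end{tabular}
\end{center}
In the second row, the noise is smaller than $|\M|$ by at least a factor $e^{-c\sqrt\Omega}$ with $c>0$. The entanglement that survives comes mostly from communication when $H\sigma\ll1$, and mostly from harvesting when $H\sigma\gg1$, as Eq.~\eqref{eq:ratio} shows.

\section{Conclusions}\label{sec:conclusions}

We have traced the destructive interference of expanding detectors in de Sitter spacetime to an identity of the time-ordered propagator under an imaginary shift of the mean time. The identity gives an exact duality of the negativity for any profile, separation and delay. The duality in turn locates the loss of entanglement at $H\Omega T^2=2\pi$, sharply so for slow expansion. At large gap the two detector models differ for every $H>0$. Expanding detectors are separable even though either source alone would entangle them. Fixed-size detectors stay entangled, with the two sources adding in quadrature.

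These results have definite limits. They concern the order-$\lambda^2$ term, and we do not control higher orders uniformly in the gap. They use Gaussian switching, and the large-gap formulas are sensitive to the tails of the switching functions and profiles. For expanding detectors of finite size, we have not decided the gaps between $3\Omega_c/2$ and the onset of Result~\ref{res:expanding}. For fixed-size detectors we have only the asymptotic regime. Massive and minimally coupled fields remain open.

\appendix

\section{Bounds above the threshold}\label{apx:threshold}

\emph{Proof of Eq.~\eqref{eq:noise}.} In terms of modes,
\begin{equation}\label{eq:beta}
\LL_j=\frac{\lambda^2}{4\pi^2}\int_0^\infty\dd k\,k\,S_{jj}(k)|\beta_j(k)|^2,\qquad\beta_j(k)=\int\dd t\,\chi_j(t)\,e^{(\ii\Omega-H)t}\exp(-\ii ke^{-Ht}/H).
\end{equation}
The last factor is bounded by one for $0\le\im t\le\pi/H$. For $0<\theta<2\pi$ we may therefore shift $t$ by $\ii\Omega T^2/2$, which gives
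\begin{equation}\label{eq:betaPhi}
\beta_j=\sqrt\pi\,T\,e^{-\Omega^2T^2/4+\ii\Omega t_j-\ii\theta/2}\,e^{h/2-Ht_j}\,\Phi(z),\qquad z=\frac kHe^{\ii(\pi-\theta)/2}.
\end{equation}
Here $\Phi(z)=\mathbb E\,e^{-zX}$, where $\ln X$ is normal with mean $h-Ht_j$ and variance $h$. Thus $X$ has mean $\kappa_j$ and variance $\kappa_j^2(e^h-1)$.

We use Thorin's theorem that a lognormal law is a generalized gamma convolution~\cite{Thorin,Bondesson}. It states that, for some positive measure $\Pi$ on $(0,\infty)$,
\[
\Phi(z)=\exp\Big[-\int\Pi(\dd x)\ln(1+z/x)\Big].
\]
There is no drift term because the support of $X$ reaches zero. Differentiating at $z=0^+$ identifies $\int\Pi(\dd x)/x$ and $\int\Pi(\dd x)/x^2$ with the mean and variance of $X$. The formula continues $\Phi$ analytically to $|\arg z|<\pi$. Since $\beta_j$ is entire in $\Omega$, Eq.~\eqref{eq:betaPhi} holds for $-\pi<\theta<3\pi$. From $\ln|1+y|^2\le2\re y+|y|^2$ we get
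\[
|\Phi(z)|^2\ge\exp\big[-2\kappa_j\re z-\kappa_j^2(e^h-1)|z|^2\big].
\]
For $2\pi<\theta<3\pi$ we have $\re z=-k\varsigma/H$, and Eq.~\eqref{eq:noise} follows. The endpoint $\theta=3\pi$ follows by continuity of $\beta_j$.

\emph{Proof of Result~\ref{res:threshold}(c).} Using $\ell$ as the variable, define the even function
\begin{equation}\label{eq:gamma}
\gamma(\ell)=\frac{g_e(v)}{\cosh(Hv/2)},\qquad g_e(v)=g(v)+g(-v),
\end{equation}
with Fourier transform $\hat\gamma$. For two points at comoving distance $r$,
\[
\int\dd v\,g\,\G=\frac{1}{4\pi^2}\int_0^\infty\frac{\dd\ell\,\gamma(\ell)}{D^2-\ell^2+\ii0}=\frac{-\ii}{8\pi^2D}\int_0^\infty\dd p\,e^{\ii pD}\hat\gamma(p).
\]
Cauchy-Schwarz with weight $p^2+\|\gamma'\|^2/\|\gamma\|^2$ gives the Carlson-Beurling bound $\int_{\mathbb R}|\hat\gamma|\le2\pi(\|\gamma\|\|\gamma'\|)^{1/2}$, in $L^2$ norms. Since $\dd\ell/\dd v=\cosh(Hv/2)\ge1$,
\[
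\|\gamma\|\le2\|g\|,\qquad\|\gamma'\|\le2\Big(\frac{1}{\sqrt2T}+\frac H2\Big)\|g\|,\qquad\|g\|^2=\sqrt\pi\,T.
\]
Hence $\|\gamma\|\|\gamma'\|\le16(1+HT)/3$. Integrating over $u$, we find for every real gap
\begin{equation}\label{eq:Mpoint}
|\M|\le\frac{\lambda^2T}{2\sqrt{2\pi}}\,\frac1r\sqrt{\frac{1+HT}{3}}\;e^{H^2T^2/8-H\bar t}.
\end{equation}
This pointlike amplitude is continuous in $r$ and $O(1/r)$, so its Gaussian average tends to its value at $r=d$ as $\sigma\to0$. The noise converges monotonically by Eq.~\eqref{eq:beta}. Result~\ref{res:dual} therefore holds in the limit.

On a single worldline the commutator is $\W_{jj}(v)-\W_{jj}(-v)=\ii\delta'(v)/2\pi$. With $\Omega'=\Omega-\Omega_c$, Eq.~\eqref{eq:L} gives
\[
\LL_j(-\Omega')\ge\LL_j(-\Omega')-\LL_j(\Omega')=\frac{\lambda^2T\Omega'}{2\sqrt{2\pi}}.
\]
Under condition~\eqref{eq:point}, this is at least the bound~\eqref{eq:Mpoint} at $r=d$. So $\N(-\Omega')=0$, and the duality gives $\N(\Omega)=0$.

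\section{Expanding detectors at large gap}\label{apx:expanding}

In this appendix and the next, $H=1$ and $s=\alpha+\ii\omega$. The positive constants $c$ and $C$ do not depend on $\Omega$ or $s$. We need the following form of the saddle-point method.

\begin{lemma}
Let $\psi$ be analytic for large $|s|$ in the sector $|\arg s-\pi/2|<\pi/4$, with $\psi'=\nu\ln|s|+O(1)$ and $\psi''=O(1/|s|)$, where $\nu\ne0$ is real. Let $\mathcal U$ consist of the points with $\omega$ large and $\alpha$ between $\alpha_0$ and $-\mathrm{sgn}(\nu)\ln^2\omega$. Suppose that $F$ is analytic on $\mathcal U$, that $|F|\le C\exp(C|s|^{5/4})$ on $\mathcal U$ and on the line $\alpha=\alpha_0$, and that $F\simeq e^\psi$ uniformly on the part of $\mathcal U$ with $|\alpha|\ge3$. Then, with $s_0=2\ii\Omega$ and $\Omega\to\infty$,
\begin{equation}\label{eq:lemma}
\int_{\re s=\alpha_0}\frac{\dd s}{2\pi\ii}\,\hat w(s)F(s)\simeq\exp\Big\{\psi(s_0)-\frac{2}{T^2}\big[\psi'(s_0)-\bar t\,\big]^2\Big\}.
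\end{equation}
\end{lemma}

\begin{proof}
Put $b=\psi'(s_0)-\bar t$ and $s_*=s_0-4b/T^2$. Then $\re s_*=-4\nu T^{-2}\ln\Omega+O(1)$ and $\im s_*=2\Omega+O(1)$. Move the part of the contour with $|\omega-\im s_*|\le\Omega^{2/3}$ to the line $\alpha=\re s_*$, which lies in $\mathcal U$. By Eq.~\eqref{eq:what}, the horizontal connectors and the remaining tails contribute $O(e^{-c\Omega^{4/3}})$. This is negligible, since the right-hand side of Eq.~\eqref{eq:lemma} is $e^{O(\Omega\ln\Omega)}$. On the moved segment $s=s_*+\ii y$, Taylor's theorem gives
\[
\hat w\,e^\psi=T\sqrt{\frac\pi2}\exp\Big[\psi(s_0)-\frac{2b^2}{T^2}-\frac{T^2y^2}{8}+O\Big(\frac{y^2+\ln^2\Omega}{\Omega}\Big)\Big].
\]
Dominated convergence in $y$ completes the proof.
\end{proof}

\emph{The function $V$.} We have $V(s)=\int_0^\infty\dd v\,g_e(v)\ell^{s-2}$. For $v=x+\ii y$,
\[
\ell=2\sinh\frac x2\cos\frac y2+2\ii\cosh\frac x2\sin\frac y2,
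\]
so the strip $0<y<2\pi$ maps into the upper half-plane. Deform the contour to the polygonal path
\[
0\ \to\ -\frac\pi2+\frac{\ii\pi}{2}\ \to\ \frac\pi2+\frac{3\ii\pi}{2}\ \to\ +\infty+\frac{3\ii\pi}{2}.
\]
On this path $\arg\ell\ge\pi/2$, with equality only at $v=\ii\pi$, and $\arg\ell\to3\pi/4$ at both ends. Since $|\ell^s|=|\ell|^\alpha e^{-\omega\arg\ell}$,
\begin{equation}\label{eq:Vbound}
|V(3/2+\ii\omega)|\le Ce^{-\pi\omega/2}.
\end{equation}
For $\omega<0$ the same bound holds because $V$ is bounded on this line.

Now let $3/2\le\alpha\le\ln^2\omega$. Outside a fixed neighborhood of $\ii\pi$, the path contributes at most $\exp[-(\pi/2+c)\omega+O(\alpha^2)]$. Inside it, $\ell=2\ii\cosh(z/2)$ with $z=v-\ii\pi=e^{\ii\pi/4}\rho$ and $\rho$ real. Laplace's method, with Gaussian factor $e^{-\omega\rho^2/8}$, gives uniformly
\begin{equation}\label{eq:Vasym}
V(s)\simeq c_V(2\ii)^ss^{-\mu},\qquad c_V\ne0.
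\end{equation}
Here $\mu=1/2$ if $g_e(\ii\pi)\ne0$. Otherwise, the expression $g_e=2e^{-(v^2+\Delta t^2)/2T^2}\cosh(v\Delta t/T^2)$ shows that $g_e''(\ii\pi)\ne0$. The term linear in $z$ integrates to zero by symmetry, and $\mu=3/2$.

\emph{Proof of Result~\ref{res:expanding}(a).} On the line $\alpha=3/2$ we have $|c_++c_-|\le Ce^{-\pi\omega}$. We also have $|R|\le\langle r^{-3/2}\rangle$, which is bounded independently of the separation. Equations~\eqref{eq:mellin} and~\eqref{eq:Vbound} give
\[
|\M|\le C\lambda^2\int\dd\omega\,e^{-T^2(\omega-2\Omega)^2/8-3\pi\omega/2}\le C'\lambda^2e^{-3\pi\Omega}.
\]
By Eq.~\eqref{eq:beta}, $\LL_j$ is bounded uniformly over all real gaps. Result~\ref{res:dual} then gives $\LL_j\le C\lambda^2e^{-2\pi\Omega}$.

For the lower bound, shift $t\to t+\ii\pi/2$ in $\beta_j$ and insert Eq.~\eqref{eq:what} with $(\Omega,T,\bar t)$ replaced by $(\Omega/2,\sqrt2T,t_j)$. This yields
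\[
\beta_j(k)=\int_{\re s=1/2}\frac{\dd s}{2\pi\ii}\,\hat w(s)\,\Gamma(1-s)(\ii k)^{s-1}.
\]
The lemma applies with $\nu=-1$ and $s_0=\ii\Omega$, uniformly for $k\in[k_1,2k_1]$. Stirling's formula gives $\ln|\beta_j|=-\pi\Omega+O(\ln^2\Omega)$. Since $S_{jj}\ge1/2$ on this interval and is nonnegative elsewhere, Eq.~\eqref{eq:beta} gives the lower bound on $\LL_j$.

\emph{Proof of Result~\ref{res:expanding}(b).} Let $\xi=d/2\sigma$. The moments of a displaced Gaussian are
\[
R(s)=(2\sigma)^{-s}\,\frac{\Gamma(\frac{3-s}{2})}{\Gamma(\frac32)}\,{}_1F_1\Big(\frac s2;\frac32;-\xi^2\Big),
\]
and this formula continues $R$ to $\omega>0$. By Kummer's equation, $Y(\xi)=\xi e^{\xi^2/2}\,{}_1F_1(\frac s2;\frac32;-\xi^2)$ solves $Y''=(q^2+\xi^2)Y$ with $q=\sqrt{3-2s}$, $Y(0)=0$ and $Y'(0)=1$. Equivalently,
\[
Y(\xi)=\frac{\sinh q\xi}{q}+\int_0^\xi\dd\xi'\,\frac{\sinh q(\xi-\xi')}{q}\,\xi'^2Y(\xi').
\]
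Since $\re q\simeq\sqrt\omega$ on $\mathcal U$, iteration gives $Y\simeq e^{q\xi}/2q$ uniformly.

With Eq.~\eqref{eq:Vasym}, the lemma applies to $\M^-$ with $\nu=-1/2$ and
\[
e^{\psi}=\text{const}\times(\ii/\sigma)^s\,s^{-\mu}\,\Gamma\Big(\frac{3-s}{2}\Big)\frac{e^{q\xi}}{q}.
\]
Stirling's formula gives
\[
\re\psi(s_0)=-\frac{3\pi\Omega}{2}+\xi\sqrt{2\Omega}+O(\ln\Omega),\qquad\psi'(s_0)=-\ln(\sigma\sqrt\Omega)+\frac{3\pi\ii}{4}+o(1).
\]
This proves the first formula of Eq.~\eqref{eq:cancel} for $\M^-$. For $\M$, the integrand has the extra factor $(c_++c_-)/c_-\simeq-2e^{\ii\pi s}$, which adds $\ii\pi$ to $\psi'$. Equation~\eqref{eq:lemma} then gives
\[
\frac{|\M|}{|\M^-|}\simeq2\exp\Big[-2\pi\Omega+\frac{4\pi\im\psi'(s_0)+2\pi^2}{T^2}\Big]\simeq2e^{-2\pi\Omega+5\pi^2/T^2}.
\]
The statements for $\M^+=\M-\M^-$ follow. Comparing with part (a) gives $\N^\pm>0$ and $\N=0$.

\section{Fixed-size detectors at large gap}\label{apx:fixed}

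\emph{The correlation term.} For $0<\alpha<1$,
\[
\int\dd u\,e^{su}\,\frac{\sin(p\,d\,e^u)}{p\,d\,e^u}=-(pd)^{-s}\,\Gamma(s-1)\cos\frac{\pi s}{2},
\]
and the integral converges absolutely. Insert Eqs.~\eqref{eq:what} and~\eqref{eq:Wfixed} in Eq.~\eqref{eq:M}, and substitute $x=p|\ell|$. This gives $\M^\pm=\int_{\re s=1/2}\hat wF^\pm\,\dd s/2\pi\ii$, where
\begin{align}
F^\pm(s)&=\frac{\lambda^2}{4\pi^2}\,d^{-s}\,\Gamma(s-1)\cos\frac{\pi s}{2}\int_0^\infty\dd x\,e^{-\sigma^2x^2/2}\,e_\pm(x)\,I(s,x),\\
I(s,x)&=\int_0^\infty\dd p\,p^{-s}e^{-\sigma^2p^2}\gamma(x/p).
\end{align}
Here $e_+=\cos x$, $e_-=-\ii\sin x$, and $\gamma$ is given by Eq.~\eqref{eq:gamma}. Because $\gamma$ is bounded, $F^\pm$ is analytic for $\alpha<1$, $\omega>0$, and satisfies the growth condition of the lemma.

Replacing $\gamma(x/p)$ by $\gamma(0)$ gives $I_0=\frac12\gamma(0)\sigma^{s-1}\Gamma(\frac{1-s}{2})$. We bound the error for $-\ln^2\omega\le\alpha\le-3$. In the sector $|\arg\ell|\le\pi/4$, the function $\gamma$ is analytic and bounded, since there $|\im v|\le\pi$ and $|1+\ell^2/4|\ge1$. It is also even and analytic near zero. Hence $|\gamma(\ell)-\gamma(0)|\le C|\ell|^2$ in this sector.

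Set $b=(|\alpha|-1)/2\ge1$, and rotate the contour to $\arg p=-\pi/4+\delta$, where $\sin2\delta=2b/\omega$. Then $\omega\delta=b+o(1)$, and
\[
|I-I_0|\le Cx^2e^{-\pi\omega/4+\omega\delta}\,\Gamma(b)\,(\sigma^2\sin2\delta)^{-b}\le C'x^2e^{-\pi\omega/4}\Big(\frac{\omega}{2\sigma^2}\Big)^b,
\]
where we used $\Gamma(b)e^bb^{-b}\le C$. By Stirling's formula, $|I_0|\simeq c\,e^{-\pi\omega/4}(\omega/2\sigma^2)^{b+1/2}$. Therefore $I=I_0[1+O(x^2\omega^{-1/2})]$ uniformly.

The $x$ integrals are now
\[
\mathcal C^+=\frac{\sqrt{\pi/2}}{\sigma}\,e^{-1/2\sigma^2},\qquad\mathcal C^-=-\ii\,\mathcal C^+\erfi\Big(\frac{1}{\sqrt2\sigma}\Big),
\]
and both are nonzero. The reflection and duplication formulas for $\Gamma$ give
\begin{equation}
F^\pm(s)\simeq\frac{\lambda^2\gamma(0)\,\mathcal C^\pm}{16\pi^{3/2}\sigma}\Big(\frac{2\sigma}{d}\Big)^s\,\frac{\Gamma(s/2)}{s-1}.
\end{equation}
The lemma applies with $\nu=1/2$ and $\psi'(s_0)=t_*+\ii\pi/4+O(1/\Omega)$. The two amplitudes differ asymptotically only through $\mathcal C^\pm$, which proves Eq.~\eqref{eq:ratio}. Moreover,
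\[
|\Gamma(\ii\Omega)|\simeq\sqrt{2\pi/\Omega}\,e^{-\pi\Omega/2},\qquad\gamma(0)\,e^{-2(t_*-\bar t)^2/T^2}=2\chi_\A(t_*)\chi_\B(t_*).
\]
It follows that $|\M|$ is asymptotic to the right-hand side of Eq.~\eqref{eq:Nfixed}. In particular, $|\M|=\lambda^2e^{-\pi\Omega/2+O(\ln^2\Omega)}$.

\emph{The noise.} Equations~\eqref{eq:L} and~\eqref{eq:Wfixed} give
\[
\LL_j=\frac{\lambda^2T}{4\pi^2}\sqrt{\frac\pi2}\int_0^\infty\dd p\,p\int\dd v\,\exp\Big[-\frac{v^2}{2T^2}-\ii\Omega v-\sigma^2p^2\cosh v-\ii p\ell(v)\Big].
\]
For each $p$ the integrand is entire in $v$. We deform the contour to
\[
v=x-\ii\Big(\frac\pi2+\delta\Big),\qquad\delta=\frac{1}{2+2\sigma^2P},\qquad P=p\cosh\frac x2,
\]
which satisfies $|\dd\delta/\dd x|\le1$. For $-\pi/2\le\im v\le0$, the last two terms of the exponent have nonpositive real parts. From $\im v=-\pi/2$ down to the new contour, their real parts add up to at most
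\[
\sigma^2p^2\cosh x\,\sin\delta-\sqrt2P\le2\sigma^2P^2\delta-\sqrt2P\le-0.4P.
\]
The Gaussian factor therefore justifies the deformation. On the new contour, the exponential is bounded by $C\exp(-x^2/2T^2-\pi\Omega/2-\Omega\delta-0.4P)$. The arithmetic-geometric mean inequality gives $\Omega\delta+0.2P\ge c\sqrt\Omega-C$. The remaining factor $e^{-0.2P}\le e^{-0.2p}$ makes the $p$ integral converge. Hence
\begin{equation}
\LL_j\le C\lambda^2e^{-\pi\Omega/2-c\sqrt\Omega}.
\end{equation}
Thus $\LL_j/|\M|\to0$, and $\N=|\M|-\LL_j\simeq|\M|$. This completes the proof of Result~\ref{res:fixed}.

\end{document}
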